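\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Perfect Equilibria]{A Short Proof of the Finite Characterization of Perfect Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Callejas, Govindan and Pahl \cite{CGP} bounded the number of levels that a Lexicographic Probability System (LPS) needs in order to certify that an equilibrium is perfect. Their proof rests on quantitative forms of the curve-selection lemma and of the \L{}ojasiewicz inequality. This note proves their theorem, with smaller bounds, without either result. The argument uses one penalty function, one determinant, and the classical theorem of Puiseux.
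\end{abstract}

\maketitle

\section{Introduction}

An equilibrium of a finite game is perfect \cite{S} if it remains optimal along some sequence of vanishing trembles. Since a sequence is an infinite object, it is natural to ask for a finite certificate of perfection. Building on Blume, Brandenburger and Dekel \cite{BBD}, Govindan and Klumpp \cite{GK} (henceforth GK) showed that a profile of lexicographic probability systems can serve as one, and that the number of levels required depends only on the size of the game. Callejas, Govindan and Pahl \cite{CGP} (henceforth CGP) gave a formula for this number. Each direction of their proof calls on a substantial theorem of Real Algebraic Geometry. To show that a certificate implies perfection, they use the estimate of the \L{}ojasiewicz exponent by Kurdyka and Spodzieja \cite{KS}. To produce a certificate, they use the quantitative curve-selection lemma of Basu and Roy \cite{BR}.

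Here we obtain both directions from a single unconstrained problem: minimize a high power of the distance to the given profile, plus a quadratic penalty for failing to be a tremble against which that profile is optimal. The distance term has the larger degree, so each first-order condition expresses a pure power of one variable through terms of lower degree. Linear algebra then gives two bounds, however degenerate the game may be. A bound on the number of critical points controls the number of levels needed for full support. A bound on the degree of an equation for the critical values controls the number of levels at which optimality must be checked.

The ingredients are not new. Quadratic penalties go back to Courant \cite{C}, and McShane \cite{M} combined one with a distance term to prove the multiplier rule. Adding high powers of the variables to make a critical set finite is a standard device \cite[Chapter 12]{BPR}. The use of it closest to ours is by Jeronimo and Perrucci \cite{JP}, who bound the minimum of a positive polynomial by means of a characteristic polynomial. The passage between LPSs and curves is due to GK, and Puiseux expansions also appear in CGP. What this note adds is the argument of Section \ref{sec proof}, which derives the whole characterization from the one minimization problem.

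\section{Definitions and Statement of the Theorem}

Let $G$ be a normal-form game with players $n = 1, \ldots, N$, where $N \ge 2$. Player $n$ has a finite set $S_n$ of pure strategies, a simplex $\Sigma_n$ of mixed strategies, and an expected payoff function $G_n$. We write $\Sigma = \prod_n \Sigma_n$ and $S_{-n} = \prod_{m \ne n} S_m$.

\begin{definition}
A profile $\sigma \in \Sigma$ is a \emph{perfect equilibrium} if it is a limit of completely mixed profiles $\tau$ that satisfy $G_n(\sigma_n, \tau_{-n}) \ge G_n(s, \tau_{-n})$ for all $n$ and all $s \in S_n$.
\end{definition}

\begin{definition}
An \emph{LPS profile of order $K$} is a list $\varrho = (\varrho^0, \ldots, \varrho^K)$ of elements of $\Sigma$; the LPS of player $n$ is $(\varrho_n^0, \ldots, \varrho_n^K)$. The profile has \emph{full support} if, for some $k \le K$, every pure strategy of every player has positive probability under at least one of $\varrho^0, \ldots, \varrho^k$. The least such $k$ is denoted $\ell(\varrho)$.
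\end{definition}

\begin{definition}
Let $\varrho$ be an LPS profile of order $K$, and let $0 \le k \le K(N-1)$. The \emph{level-$k$ belief} of player $n$ is the probability distribution
\[
\mu_n^k = C_n^k \sum_{\sum_{m \ne n} k_m = k} \ \bigotimes_{m \ne n} \varrho_m^{k_m}
\]
on $S_{-n}$, where $C_n^k > 0$ makes the total mass one. The strategy $\sigma_n$ is a \emph{best reply of order $k$} against $\varrho$ if, for every $s \in S_n$, the first nonzero number in the list
\[
G_n(\sigma_n, \mu_n^j) - G_n(s, \mu_n^j), \qquad j = 0, \ldots, k,
\]
is positive, or the list consists of zeros.
\end{definition}

GK proved that the equivalence below holds for some $\ell \le K$ determined by the size of the game. Our bounds involve the constants
\[
\kappa = \sum_n |S_n|, \qquad B = (2N-1)^\kappa .
\]

\begin{theorem}\label{thm main}
Let $\ell$ and $K$ be any integers with $\ell \ge B$ and $K \ge NB\ell$. A profile $\sigma \in \Sigma$ is a perfect equilibrium if and only if some LPS profile $\varrho$ of order $K$ has the following properties:
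\begin{enumerate}
\item $\varrho$ has full support, with $\ell(\varrho) \le \ell$;
\item $\varrho^0 = \sigma$;
\item every $\sigma_n$ is a best reply of order $K$ against $\varrho$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem CGP}
The main theorem of CGP is this equivalence for $\ell = 2d(ZD)^2(1+Z)$ and $K = \eL \ell$, where $d = N-1$ and
\[
Z = (2d+6)(2d+5)^{\kappa-1}, \quad D = 5(\kappa(2d+4)+2)Z, \quad \eL = d(6d-3)^{2\kappa-1}.
\]
It is a special case of Theorem \ref{thm main}. Indeed, $\ell \ge Z \ge (2d+1)^\kappa = B$. Also, $\kappa \ge 2$ and $6d-3 \ge 2d+1 \ge 3$, so $\eL \ge 3d(2d+1)^\kappa \ge NB$.
\end{remark}

\begin{remark}
The smallest values allowed by Theorem \ref{thm main} are $\ell = (2N-1)^\kappa$ and $K = N(2N-1)^{2\kappa}$. For three players with two strategies each, this gives $\ell = 15625$, while the $\ell$ of Remark \ref{rem CGP} exceeds $10^{34}$.
\end{remark}

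\section{Some Facts About Curves and Polynomials}

Fix $\sigma \in \Sigma$. We index the coordinates of $\R^\kappa$ by the pairs $i = (n,s)$ with $s \in S_n$, so that $\Sigma \subset \R^\kappa$. For each such pair, let
\[
f_{n,s}(x) = \sum_{s_{-n} \in S_{-n}} \bigl[ G_n(\sigma_n, s_{-n}) - G_n(s, s_{-n}) \bigr] \prod_{m \ne n} x_{m,s_m}.
\]
This polynomial is homogeneous of degree $N-1$. To \emph{normalize} a point $x$ near $\sigma$ is to divide each player's coordinates by their sum. This operation is analytic and fixes $\sigma$, and it multiplies each $x_i$ and each $f_i(x)$ by a factor close to $1$. Hence $\sigma$ is perfect if and only if it lies in the closure of
\[
P = \{\, x \in \R^\kappa \mid x_i > 0 \text{ and } f_i(x) \ge 0 \text{ for all } i \,\}.
\]

An \emph{$(\ell,K)$-curve} is a real analytic map $\varphi$ from a neighborhood of $0 \in \R$ to $\R^\kappa$, with $\varphi(0) = \sigma$, for which there are constants $c, C > 0$ such that
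\begin{equation}\label{eq curve}
\varphi_i(t) \ge c\,t^\ell \qquad \text{and} \qquad f_i(\varphi(t)) \ge -C\,t^{K+1}
\end{equation}
for all $i$ and all small $t > 0$. The next lemma is essentially Claim 3.3 of GK. We include a proof.

\begin{lemma}\label{lem curve}
Let $0 \le \ell \le K$. An LPS profile of order $K$ with properties (1)--(3) exists if and only if an $(\ell,K)$-curve exists.
\end{lemma}

\begin{proof}
Associate with an LPS profile $\varrho$ the polynomial map $\eta(t) = \sum_{k=0}^K \varrho^k t^k$. Its coefficients are nonnegative, so (1) is equivalent to the first inequality in \eqref{eq curve} for $\eta$. Property (2) says that $\eta(0) = \sigma$. The coefficient of $t^k$ in $f_{n,s}(\eta(t))$ is $[G_n(\sigma_n,\mu_n^k) - G_n(s,\mu_n^k)]/C_n^k$, so (3) is equivalent to the second inequality. Thus $\varrho$ satisfies (1)--(3) exactly when $\eta$ is an $(\ell,K)$-curve.

It remains to construct such a $\varrho$ from an arbitrary $(\ell,K)$-curve $\varphi(t) = \sum_{k \ge 0} a_k t^k$. After normalizing $\varphi$, we may assume that each player's coordinates of $a_k$ sum to $1$ if $k = 0$ and to $0$ otherwise. Put
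\[
\varrho^k = a_0 + \e a_1 + \cdots + \e^k a_k, \qquad k = 0, \ldots, K.
\]
The first nonzero Taylor coefficient of each $\varphi_i$ is positive. So for small $\e > 0$ these vectors are nonnegative, and they form an LPS profile. The associated map is
\[
\eta(t) = \frac{\varphi(\e t)}{1-t} + O(t^{K+1}),
\]
which is an $(\ell,K)$-curve because $\ell \le K$ and the $f_i$ are homogeneous.
\end{proof}

We next consider real polynomials in $x = (x_i)$ and two parameters $u$ and $\lambda$. Unless a variable is named, \emph{degree} means total degree in $(u,x)$; powers of $\lambda$ are not counted. The following elimination argument is standard; compare \cite[Chapter 12]{BPR} and \cite[Section 2]{JP}.

\begin{lemma}\label{lem critical}
Let $H(u,\lambda,x) = \sum_i x_i^{2N} + R(u,\lambda,x)$, where $R$ has degree less than $2N$.
\begin{enumerate}
\item[(a)] For every polynomial $h(u,\lambda,x)$ of degree $\delta$, there is a real polynomial $\chi(u,\lambda,z)$, monic of degree $B$ in $z$ and of degree at most $\delta B$ in $u$, such that $\chi(u,\lambda,h(u,\lambda,x)) = 0$ at every complex solution $(u,\lambda,x)$ of $\nabla_x H = 0$.
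\item[(b)] For every $(u,\lambda) \in \CC^2$, the system $\nabla_x H = 0$ has at most $B$ solutions $x \in \CC^\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The system $\nabla_x H = 0$ reads $x_i^{2N-1} = p_i(u,\lambda,x)$, where each $p_i$ has degree less than $2N-1$. Let $E = \{0, \ldots, 2N-2\}^\kappa$. This is a set of $B$ exponent vectors, and $|\alpha|$ will denote the sum of the entries of $\alpha \in E$. Starting from $h x^\alpha$, repeatedly replace a factor $x_i^{2N-1}$ of a term by $p_i$. Each step replaces that term by terms of lower degree, so the process stops. It shows that, at every solution,
\[
h\,x^\alpha = \sum_{\beta \in E} A_{\alpha\beta}(u,\lambda)\, x^\beta \qquad (\alpha \in E),
\]
where $A_{\alpha\beta}$ is either zero or a polynomial of degree at most $\delta + |\alpha| - |\beta|$ in $u$. The vector $(x^\beta)_{\beta \in E}$ is nonzero, since one of its entries is $1$. So the value of $h$ at a solution is an eigenvalue of $A(u,\lambda)$, and we take $\chi = \det(zI - A)$. The term of this determinant given by a permutation $\pi$ of $E$ has degree at most $\sum_{\alpha} (\delta + |\alpha| - |\pi(\alpha)|) = \delta B$ in $u$. This proves (a).

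If there were $B+1$ solutions for some $(u,\lambda)$, a generic real linear form $h(x)$ would take distinct values at them. All these values would be roots of $\chi(u,\lambda,\cdot)$, which is impossible. This proves (b).
\end{proof}

The one result that we quote is the classical description of an algebraic function of one variable; see, e.g., \cite[Chapter 8, Section 2]{A}. We need no bound on the integer $q$ in it, and clearly $q$ may be replaced by any positive multiple.

\begin{proposition}[Puiseux]\label{prop Puiseux}
Let $F(u,z)$ be a nonzero polynomial in two variables. There are a positive integer $q$ and finitely many functions $z_1, \ldots, z_r$, meromorphic near $0 \in \CC$, such that for all small $t \ne 0$ the roots of $F(t^q,\cdot)$ are $z_1(t), \ldots, z_r(t)$.
\end{proposition}

\section{Proof of Theorem \ref{thm main}}\label{sec proof}

By Lemma \ref{lem curve}, we must show that an $(\ell,K)$-curve exists if and only if $\sigma$ is in the closure of $P$. List the polynomials $x_i - u$ and $f_i(x)$ as $g_1(u,x), \ldots, g_{2\kappa}(u,x)$, and put
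\[
\Delta(x) = \sum_i (x_i - \sigma_i)^{2N}, \qquad V(u,x) = \sum_j \min\{g_j(u,x), 0\}^2 .
\]
For $u > 0$, the penalty $V(u,x)$ vanishes exactly when $x \in P$ and all coordinates of $x$ are at least $u$. For $u, \lambda > 0$, define
\[
v(u,\lambda) = \min_{x \in \R^\kappa} \bigl[ \Delta(x) + \lambda V(u,x) \bigr].
\]
The minimum is attained because $V \ge 0$ and $\Delta$ has compact sublevel sets. As a minimum of affine functions of $\lambda$, the function $v(u,\cdot)$ is concave, and therefore continuous on $(0,\infty)$.

For $J \subset \{1, \ldots, 2\kappa\}$, let $H_J = \Delta + \lambda \sum_{j \in J} g_j^2$. Each $g_j^2$ has degree at most $2N-2$, so Lemma \ref{lem critical} applies to $H_J$. The function $y \mapsto \min\{y,0\}^2$ has derivative $2\min\{y,0\}$ everywhere. Hence, if $x$ is a minimizer for $(u,\lambda)$ and $J = \{\, j \mid g_j(u,x) < 0 \,\}$, then
\begin{equation}\label{eq foc}
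\nabla_x H_J(u,\lambda,x) = 0 \qquad \text{and} \qquad H_J(u,\lambda,x) = v(u,\lambda).
\end{equation}

\medskip
\noindent\emph{Sufficiency.}
Let $\varphi$ be an $(\ell,K)$-curve. The idea is that $\varphi$ makes $v$ small at a value of $\lambda$ beyond which $v$ can no longer cross a given level $\gamma$.

Let $\chi_J$ be the polynomial given by Lemma \ref{lem critical}(a) for $h = H = H_J$. Its degree in $u$ is at most $M = 2NB$. By \eqref{eq foc}, $v(u,\lambda)$ is always a root of one of the polynomials $\chi_J(u,\lambda,\cdot)$. Fix $\gamma > 0$ such that none of the polynomials $\chi_J(\cdot,\cdot,\gamma)$ is identically zero. Since each $\chi_J$ is monic in $z$, this excludes only finitely many $\gamma$. For a given $J$, write
\[
\chi_J(u,\lambda,\gamma) = b_0(u) + b_1(u)\lambda + \cdots + b_r(u)\lambda^r, \qquad b_r \not\equiv 0 .
\]
As $b_r$ has degree at most $M$, $|b_r(u)|$ is at least a positive constant times $u^M$ for small $u > 0$. Any root $\lambda \ge 1$ therefore satisfies $\lambda \le \sum_{k < r} |b_k(u)|/|b_r(u)| = O(u^{-M})$. There are finitely many sets $J$, so there is a constant $C_1 \ge 1$ such that, for all small $u > 0$,
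\begin{equation}\label{eq gap}
v(u,\lambda) \ne \gamma \qquad \text{whenever } \lambda \ge C_1 u^{-M}.
\end{equation}

Now take $u = c\,t^\ell$, with $c$ as in \eqref{eq curve}. Then $V(u,\varphi(t)) = O(t^{2K+2})$, and so
\[
v(u, C_1 u^{-M}) \le \Delta(\varphi(t)) + O(t^{2K+2-M\ell}).
\]
The right side tends to $0$ as $t \downarrow 0$, because $M\ell \le 2K$. Fix $t > 0$ so small that the right side is less than $\gamma$ and \eqref{eq gap} holds. By the intermediate value theorem, $v(u,\lambda) < \gamma$ for \emph{all} $\lambda \ge C_1 u^{-M}$. The corresponding minimizers satisfy $\Delta(x) \le \gamma$ and $V(u,x) \le \gamma/\lambda$. As $\lambda \to \infty$ with $u$ fixed, they have a cluster point $x^*$, for which $\Delta(x^*) \le \gamma$ and $V(u,x^*) = 0$. In particular, $x^* \in P$. Since $\gamma$ can be taken arbitrarily small, $\sigma$ is in the closure of $P$.

\medskip
\noindent\emph{Necessity.}
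Let $y^k \in P$ be a sequence converging to $\sigma$. Choose $u_k \to 0$ with $0 < u_k \le \min_i y_i^k$, put $\lambda_k = u_k^{-2K-2}$, and let $x^k$ be a minimizer for $(u_k,\lambda_k)$. Since $V(u_k,y^k) = 0$,
\[
\Delta(x^k) + \lambda_k V(u_k,x^k) \le \Delta(y^k) \longrightarrow 0 .
\]
Thus $x^k \to \sigma$, and $g_j(u_k,x^k) \ge -u_k^{K+1}$ for all $j$ and all large $k$. As $K \ge 1$, we have for large $k$
\begin{equation}\label{eq approx}
x_i^k \ge u_k/2 \qquad \text{and} \qquad f_i(x^k) \ge -u_k^{K+1} \qquad \text{for all } i.
\end{equation}
Pass to a subsequence along which the set $J$ in \eqref{eq foc} is constant.

We first place these minimizers on an analytic curve. Apply Lemma \ref{lem critical}(a) with $H = H_J$ and $h = x_i$, substitute $\lambda = u^{-2K-2}$ in $\chi$, and clear denominators. The result is a polynomial $F_i(u,z)$ with $F_i(u_k,x_i^k) = 0$, and it is nonzero because $\chi$ is monic in $z$. Apply Proposition \ref{prop Puiseux} to all the $F_i$, with a common $q$. There are only finitely many branches, so along a further subsequence
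\begin{equation}\label{eq param}
x^k = \varphi(t_k), \qquad t_k = u_k^{1/q} > 0,
\end{equation}
for a single map $\varphi$ that is meromorphic near $0$. Since $x^k \to \sigma$, the map $\varphi$ is holomorphic at $0$ and $\varphi(0) = \sigma$. On the real axis its imaginary part is analytic and vanishes at every $t_k$, so $\varphi$ is real there. Keeping this subsequence, take $q$ to be the least positive integer for which \eqref{eq param} holds, for large $k$, with such a $\varphi$.

We claim that $q \le B$. The map
\[
t \mapsto \nabla_x H_J\bigl(t^q,\, t^{-q(2K+2)},\, \varphi(t)\bigr)
\]
is meromorphic near $0$ and vanishes at the points $t_k$, so it vanishes identically. Multiplying $t$ by a $q$th root of unity $\zeta$ leaves the first two arguments unchanged. Hence, for small $t \ne 0$, the points $\varphi(\zeta t)$ all solve $\nabla_x H_J = 0$ with the same $(u,\lambda)$. The $q$ maps $t \mapsto \varphi(\zeta t)$ are distinct. Indeed, if those for $\zeta \ne \zeta'$ coincided, $\varphi$ would be a power series in $t^p$, where $p > 1$ is the order of $\zeta/\zeta'$, and $q$ could be replaced by $q/p$. Being analytic, these maps take $q$ distinct values at every small $t \ne 0$. Lemma \ref{lem critical}(b) now gives the claim.

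Since $1 \le q \le B \le \ell$, it follows from \eqref{eq approx} and \eqref{eq param} that
\[
\varphi_i(t) - t^\ell/2 \ge 0 \qquad \text{and} \qquad f_i(\varphi(t)) + t^{K+1} \ge 0
\]
at $t = t_k$ for all large $k$. A real function analytic at $0$ has constant sign on some interval $(0,\e)$, so these inequalities hold for all small $t > 0$. Thus $\varphi$ is an $(\ell,K)$-curve. \qed

\section{Concluding Remarks}

The two halves of the proof use different hypotheses. Necessity needs only $K \ge \ell \ge B$, so a perfect equilibrium has certificates of every order $K \ge B$ that reach full support by level $B$. Sufficiency needs only $\ell \ge 1$ and $K \ge NB\ell$. Hence, for a given full-support $\varrho$ with $\varrho^0 = \sigma$, it is enough that each $\sigma_n$ be a best reply of order $NB\,\ell(\varrho)$. (If $\ell(\varrho) = 0$, this makes $\sigma$ a completely mixed equilibrium, which is perfect.) CGP make the same observation with $\eL$ in place of $NB$.

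The curve built in Section \ref{sec proof} need not lie in $P$, so we have not reproved the theorem of Basu and Roy. An LPS of order $K$ cannot detect a payoff loss of order $t^{K+1}$, and this is why a penalty can do the work of curve selection. Asking for more accuracy only increases $\lambda$, which has no effect on the bound $B$ for the number of critical points.

CGP ask whether their bounds can be lowered by exploiting the multilinearity of payoffs. The smaller bounds obtained here use only the total degree of the $f_i$; multilinearity enters just in normalizing and in Lemma \ref{lem curve}. We do not claim that they are optimal.

\end{document}
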